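\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\lra}{\ensuremath{\mathrm{LRA}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dom}{\mathbin{\&}}
\newcommand{\dbox}[1]{[#1]\,}
\newcommand{\ddia}[1]{\langle #1\rangle\,}
\newcommand{\flow}{x'=Ax,\,t'=1\dom t\le T}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}

\title{Linear Completeness for Linear Differential Equations\\ via Euler Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

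\begin{abstract}
Qian and Platzer showed that the \emph{linear} fragment of differential dynamic logic (\dL) proves the accuracy of converging approximations to linear differential equations, and hence all true open safety and liveness properties over compact initial sets and time horizons. This article gives a shorter proof, directly from the axioms. It surrounds an Euler polygon by a polyhedral tube that widens fast enough for the flow to cross every wall strictly inwards. Invariance then follows from one inequality and \emph{one} Lie derivative per atom. The proof needs no completeness theorem for differential invariants and no auxiliary differential equations. It also weakens the hypothesis of the main theorem from convergence in the Lipschitz norm to uniform convergence.
\end{abstract}

\section{Introduction}
A numerical solution of an ordinary differential equation (ODE) can be used in a formal safety argument once its error bound has been proved. Differential dynamic logic (\dL) \cite{Pla08,Pla17} can supply such proofs for polynomial ODEs on compact domains \cite{PQ25}, at the price of proof obligations in nonlinear real arithmetic. For linear ODEs, Qian and Platzer \cite{QP26} recently showed that linear real arithmetic (\lra) is enough. Their main theorem \cite[Theorem~3]{QP26} says that if \lra{} definable approximations converge to the flow in the Lipschitz norm, then every positive error bound is eventually provable in the linear fragment of \dL. Their proof has three parts:
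\begin{enumerate}
\item Every valid linear differential invariant is provable, with a number of Lie derivatives bounded by the dimension \cite[Theorem~1]{QP26}. This rests on the completeness theorem for semialgebraic invariants \cite{PT20}.
\item The ODE is extended by two variables representing $e^{Lt}$ and $te^{Lt}$. An estimate in the Lipschitz norm shows that an error bound expressed in these variables is invariant \cite[Lemma~4]{QP26}.
\item Two further invariants are constructed to bound the new variables \cite[Lemma~5]{QP26}.
\end{enumerate}
Completeness for open safety and liveness additionally uses simplicial interpolation to produce suitable approximations \cite[Proposition~6]{QP26}.

This article obtains the same completeness theorems without these results. The simplification comes from leaving the given approximation out of the invariant. It suffices to prove \emph{some} thin \lra{} definable enclosure of the flow, because comparing that enclosure with the approximation is a question of \lra{} alone. We may therefore choose the enclosure that is easiest to prove. A tube around an Euler polygon, with a radius that grows geometrically from step to step, is invariant because of the single inequality~\eqref{eq:key} below. That inequality is strict, so first derivatives suffice, and the proof rule it requires has a short derivation (Lemma~\ref{lem:inward}).

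The resulting statement is also stronger. Every \lra{} definable function with uniform error less than $\eps$ provably has error less than $\eps$ (Theorem~\ref{thm:main}). The earlier proof asks for an error below $\eps/((2+T)e^{\norm{A}T})$ in the Lipschitz norm, for the ODE $x'=Ax$ on $[0,T]$.

\section{Differential Dynamic Logic}
This section fixes notation and derives the one invariance rule that the article needs.

\subsection{Syntax and Semantics}
Linear terms are affine functions of the variables with rational coefficients, and \lra{} is first-order real arithmetic over such terms. Throughout, $\norm{\cdot}$ is the maximum norm or its induced matrix norm. Thus $\norm{u}\le v$, for a vector $u$ of $n$ linear terms and a linear term $v$, abbreviates the $2n$ inequalities $v\pm u_j\ge0$.

The logic \dL{} adds modalities for ODEs. The formula $\dbox{z'=f(z)\dom Q}P$ says that $P$ holds at the end of every solution segment that starts in the current state and stays in the domain $Q$. The formula $\ddia{z'=f(z)\dom Q}P$ says that it holds at the end of some such segment. Variables other than $z$ stay constant, and an omitted domain is \emph{true}. We write $\dot\ell=\nabla\ell\cdot f$ for the Lie derivative of a term $\ell$. It is a linear term when $\ell$ and $f$ are.

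\subsection{Proof Calculus}
We use the standard sound calculus of \dL{} \cite{Pla17,PT20}, as does \cite{QP26}. A derivation lies in the \emph{linear fragment} if all its terms are linear, including those in ODEs and domains, so that arithmetic enters only through valid \lra{} formulas. From now on, \emph{provable} means provable in this fragment.

The main tools are the following axioms of Platzer and Tan \cite{PT20}, in which $y$ and $w$ are fresh and the ODE contains a clock $t'=\pm1$.
\begin{align*}
\ax{Cont}\quad& z=y\land\ell>0\to\ddia{z'=f(z)\dom\ell>0}z\ne y\\
\ax{Uniq}\quad& \ddia{z'=f(z)\dom Q_1\land Q_2}P\leftrightarrow\ddia{z'=f(z)\dom Q_1}P\land\ddia{z'=f(z)\dom Q_2}P\\
\ax{Dadj}\quad& \ddia{z'=f(z)\dom Q(z)}z=w\leftrightarrow\ddia{w'=-f(w)\dom Q(w)}w=z\\
\ax{RI}\quad& \dbox{z'=f(z)}P\leftrightarrow\forall y\,\dbox{z'=f(z)\dom P\lor z=y}\\
&\hspace{10em}\bigl(z=y\to P\land\ddia{z'=f(z)\dom P\lor z=y}z\ne y\bigr)
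\end{align*}
The remaining rules are stated in Appendix~\ref{app:axioms}. Among them, \ax{dI} proves that $\ell\ge0$ persists in a domain where $\dot\ell\ge0$, \ax{DR} replaces the domain of a diamond by a formula that holds along the evolution, and \ax{Mon} weakens the domain of a diamond.

The next lemma is a first-order special case of the invariance criterion of \cite{LZZ11,PT20}. We derive it from the axioms, following the real induction argument of \cite{PT20}, so that its linearity can be seen directly.

\begin{lemma}[Inward Faces]\label{lem:inward}
Let $z'=f(z)$ be an affine ODE with rational coefficients and a clock. Let $I$ be a finite disjunction of finite conjunctions of linear inequalities $\ell\ge0$. Suppose that every point of $I$ satisfies some disjunct all of whose inequalities have $\ell>0$ or $\dot\ell>0$ at that point. Then $I\to\dbox{z'=f(z)}I$ is provable.
\end{lemma}

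\begin{proof}
Abbreviate $Q^{\pm}\equiv\ddia{z'=\pm f(z)\dom Q}z\ne y$. Both operations $Q\mapsto Q^\pm$ are monotone by \ax{Mon} and preserve conjunctions by \ax{Uniq}. We first derive
\begin{align}
z=y\land I&\to I^+,\label{eq:fwd}\\
z=y\land\neg I&\to(\neg I)^-.\label{eq:bwd}
\end{align}
For \eqref{eq:fwd}, the hypothesis of the lemma is a valid \lra{} formula, so we may split cases on the disjunct it provides. Consider an inequality $\ell\ge0$ of that disjunct. If $\ell>0$, then \ax{Cont} and \ax{Mon} give $(\ell\ge0)^+$. If $\dot\ell>0$, then \ax{Cont} gives $(\dot\ell>0)^+$ and \ax{dI} gives $\dbox{z'=f(z)\dom\dot\ell>0}\ell\ge0$, so \ax{DR} gives $(\ell\ge0)^+$ again. Conjoining and weakening yields $I^+$. For \eqref{eq:bwd}, each disjunct $S$ has an inequality with $-\ell>0$, so \ax{Cont} and \ax{Mon} give $(\neg S)^-$. Conjoining yields $(\neg I)^-$.

Now assume $I(z)$. By \ax{RI} it suffices to prove, for arbitrary $y$,
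\[\dbox{z'=f(z)\dom I\lor z=y}\bigl(z=y\to I\land(I\lor z=y)^+\bigr).\]
If $I(y)$ holds, this follows from \eqref{eq:fwd} and \ax{Mon}, since $y$ is constant. If $\neg I(y)$ holds, we show that the evolution never reaches $z=y$. Suppose it does, and introduce fresh variables $w=y$. Then \ax{Dadj} gives $\ddia{w'=-f(w)\dom I(w)\lor w=y}w=z$. Since $I(z)$ and $\neg I(y)$ imply $z\ne y$, its postcondition can be replaced by $w\ne y$. Combining this by \ax{Uniq} with \eqref{eq:bwd}, written in the variables $w$, gives
\[\ddia{w'=-f(w)\dom(I(w)\lor w=y)\land\neg I(w)}w\ne y.\]
This domain implies $w=y$, which contradicts the postcondition by \ax{dW}.
\end{proof}

\section{Linear Axiomatization}
This section proves the completeness theorems. Fix $A\in\Q^{n\times n}$, $T\in\Q^+$ and an \lra{} formula $C(x)$ defining a compact set $\eval{C}\subseteq\R^n$. Let $\phi(x_0,t)=e^{At}x_0$ be the flow of $x'=Ax$.

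\begin{definition}[Approximations]
An \emph{approximation} is an \lra{} definable function $\Phi:\eval{C}\times[0,T]\to\R^n$. Its \emph{error} is the supremum of $\norm{\Phi(x_0,t)-\phi(x_0,t)}$ over $\eval{C}\times[0,T]$.
\end{definition}

A sequence $(\Phi_k)_k$ of continuous approximations is \emph{admissible} \cite[Definition~2]{QP26} if both the supremum norm and the Lipschitz constant of $t\mapsto\Phi_k(x_0,t)-\phi(x_0,t)$ tend to $0$, uniformly in $x_0$. In particular, the errors tend to $0$. The last sentence of the following theorem is therefore a special case of the rest, and it is exactly \cite[Theorem~3]{QP26}.

\begin{theorem}[Linear Completeness of Convergence]\label{thm:main}
Let $\eps\in\Q^+$. For every approximation $\Phi$ with error less than $\eps$, the linear fragment of \dL{} proves
\[C(x)\land x=x_0\land t=0\to\dbox{\flow}\norm{x-\Phi(x_0,t)}<\eps,\]
using only first Lie derivatives. In particular, if $(\Phi_k)_k$ is admissible, then this formula is provable with $\Phi=\Phi_k$ for all sufficiently large $k$.
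\end{theorem}

For continuous $\Phi$ the supremum is attained, so the formula is provable exactly when it is valid. The theorem follows from a lemma that does not mention $\Phi$.

\begin{lemma}[Provable Enclosure]\label{lem:tube}
For every $\delta\in\Q^+$ one can compute an \lra{} formula $E_\delta(x_0,x,t)$ such that:
\begin{enumerate}
\item[(a)] $C(x)\land x=x_0\land t=0\to\dbox{\flow}E_\delta(x_0,x,t)$ is provable, using only first Lie derivatives.
\item[(b)] If $E_\delta(x_0,x,t)$ is true, then $x_0\in\eval{C}$, $t\in[0,T]$ and $\norm{x-\phi(x_0,t)}\le\delta$.
\end{enumerate}
\end{lemma}

Intuitively, the velocity in a tube around an Euler polygon differs from the slope of the polygon for two reasons: the tube has a width, and its center moves during a step. If the radius is at least the length of a step, both effects are bounded by multiples of the radius. A fixed rate of growth then absorbs them.

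\begin{proof}
Choose $L,M\in\Q^+$ with $\norm{A}\le L$ and $\eval{C}\subseteq[-M,M]^n$. For an integer $N\ge1$, put
\[h=T/N,\qquad r_i=hLM(1+3Lh)^i.\]
Since $r_N\le hLMe^{3LT}$, we can find $N$ with $3Lh<1$ and $2r_N\le\delta$. In particular, $r_{i+1}<2r_i$.

\medskip\noindent\emph{The tube.} For a rational point $q\in[-M,M]^n$, let $p_0=q$ and $p_{i+1}=p_i+hAp_i$ be its Euler iterates. They satisfy $h\norm{Ap_i}\le hL(1+Lh)^iM\le r_i$. Define
\begin{align*}
S_i(x,t)&\;\equiv\; ih\le t\le(i+1)h\;\land\;\norm{x-p_i-(t-ih)Ap_i}\le r_i+3Lr_i(t-ih),\\
I_q(x,t)&\;\equiv\; S_0\lor\dots\lor S_N\lor t\ge T+h.
\end{align*}
These formulas are linear because $h,L,p_i,r_i$ are rational constants. Consecutive pieces fit together: at $t=(i+1)h$, both $S_i$ and $S_{i+1}$ say $\norm{x-p_{i+1}}\le r_{i+1}$. Hence, for each $t\in[0,T]$, the slice $\{x\mid I_q(x,t)\}$ is a single cube of radius at most $r_N$.

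\medskip\noindent\emph{Invariance.} At every point of $S_i$,
\begin{equation}\label{eq:key}
\norm{Ax-Ap_i}\;\le\;L\norm{x-p_i}\;\le\;L\bigl(r_{i+1}+h\norm{Ap_i}\bigr)\;<\;3Lr_i.
\end{equation}
The norm bound in $S_i$ consists of $2n$ inequalities $\ell\ge0$. Their Lie derivatives along $x'=Ax,\,t'=1$ are $\dot\ell=3Lr_i\pm(Ax-Ap_i)_j$, which are positive on $S_i$ by \eqref{eq:key}. All lower bounds on $t$ have Lie derivative $1$. Finally, because the pieces fit together, a point of $I_q$ either has $t\ge T+h$ or lies in some $S_i$ whose upper bound on $t$ holds strictly. So Lemma~\ref{lem:inward} proves
\begin{equation}\label{eq:inv}
I_q\to\dbox{x'=Ax,\,t'=1}I_q.
\end{equation}

\medskip\noindent\emph{The enclosure.} Take a finite rational grid $\Lambda\subseteq[-M,M]^n$ that comes within distance $r_0$ of every point of $[-M,M]^n$, and set
\[E_\delta\;\equiv\;C(x_0)\land t\le T\land\bigvee_{q\in\Lambda}\bigl(\norm{x_0-q}\le r_0\land I_q(x,t)\bigr).\]
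For (a), split cases in \lra{} on a point $q\in\Lambda$ with $\norm{x_0-q}\le r_0$. The initial state then satisfies the piece $S_0$ of $I_q$, so \eqref{eq:inv} and \ax{Mon} give $\dbox{\flow}I_q$. The conditions on the constant $x_0$ persist by \ax{V}, and $t\le T$ holds by \ax{dW}.

For (b), suppose that $E_\delta(x_0,x,t)$ is true by virtue of $q$. Then $x_0\in\eval{C}$, $t\in[0,T]$, and both $I_q(x,t)$ and $I_q(x_0,0)$ are true. Formula \eqref{eq:inv} is valid by soundness, so $I_q(\phi(x_0,t),t)$ is true as well. Thus $x$ and $\phi(x_0,t)$ lie in one cube of radius at most $r_N$, and their distance is at most $2r_N\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta<\eps$ be the error of $\Phi$, and choose $\delta\in\Q^+$ with $\delta+\eta<\eps$. By Lemma~\ref{lem:tube}(b) and the triangle inequality, the formula
\[E_\delta(x_0,x,t)\to\norm{x-\Phi(x_0,t)}<\eps\]
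is valid. It belongs to \lra, so it is provable. Use it to weaken the postcondition in Lemma~\ref{lem:tube}(a).
\end{proof}

The same enclosure gives the other two completeness theorems \cite[Theorems~7 and~8]{QP26}, with no need to construct an admissible sequence. The proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}[Completeness of Open Safety and Liveness]\label{thm:open}
Let the \lra{} formula $O(x)$ define an open subset of $\R^n$. Each of the following formulas, if valid, is provable in the linear fragment of \dL{} using only first Lie derivatives:
\begin{align*}
C(x)\land t=0&\to\dbox{\flow}O(x),\\
C(x)\land t=0&\to\ddia{\flow}O(x).
\end{align*}
\end{theorem}

Both theorems are effective. Each derivation depends on one \lra{} formula involving $E_\delta$ that is valid for all small $\delta$. As \lra{} is decidable, one can test $\delta=1,\frac12,\frac14,\dots$ in turn.

\section{Related Work}
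\noindent\textbf{Axiomatization of Differential Equations.}
The completeness theorems reproved here are due to Qian and Platzer \cite{QP26}. Their Lemma~5 bounds a scalar exponential by a piecewise affine function with geometrically growing values, and our radius is a function of the same kind. Here it is placed directly around an Euler polygon, which makes the exponential variables unnecessary. The compactness arguments in Appendix~\ref{app:proofs} also follow theirs. Their stepwise certification results use nonlinear \dL{} and are not treated here.

Uniform convergence was already known to suffice when nonlinear invariants and arithmetic are allowed \cite{PQ25}. Euler's method underlies the relative completeness of \dL{} with respect to its discrete fragment \cite{Pla12}, and an iterative axiomatization of ODEs gives completeness for robust reachability \cite{AP26}. Both work with polynomial arithmetic. Complete characterizations of invariance appear in \cite{LZZ11,PT20,GS22,PP26}, and Lemma~\ref{lem:inward} is a simple instance of them.

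\medskip\noindent\textbf{Enclosures of Differential Equations.}
Bounding solutions by strict differential inequalities is classical \cite{Mul27,Wal98}. Covering an initial set by small balls and following each with a widening tube is standard in simulation-based verification \cite{DM07}, and tubes around Euler polygons are used in validated numerics \cite{LDCF17,ZY25}. Piecewise constant bounds on derivatives \cite{HHW98} and chains of barrier certificates \cite{KBH18} are closely related. The contribution of this article is to choose such a tube so that its invariance has a direct linear derivation, and to observe that this alone gives the completeness theorems.

\section{Conclusion}
Completeness of the linear fragment of \dL{} for convergence, open safety and open liveness follows from one family of polyhedral invariants, each checked with first Lie derivatives. Approximations need only be uniformly accurate. The gain is in the completeness argument, and we do not claim that the generated derivations are small: for fixed $A$, $C$ and $T$, the construction uses $O(\delta^{-n})$ tubes of $O(\delta^{-1})$ pieces each. It would be interesting to know whether the grid of initial states can be avoided while keeping the derivations linear.

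\appendix
\section{Axiomatization}\label{app:axioms}
Besides first-order logic, valid \lra{} formulas and the axioms \ax{Cont}, \ax{Uniq}, \ax{Dadj} and \ax{RI}, the derivations use the following standard principles \cite{Pla17,PT20}. Here $\alpha$ is an ODE with a domain, and $F$ stands for $z'=f(z)$.
\begin{align*}
\langle\cdot\rangle\quad&\ddia{\alpha}P\leftrightarrow\neg\dbox{\alpha}\neg P\\
\ax{K}\quad&\dbox{\alpha}(P_1\to P_2)\to(\dbox{\alpha}P_1\to\dbox{\alpha}P_2)\\
\ax{G}\quad&\text{from $P$ infer }\dbox{\alpha}P\\
\ax{V}\quad&P\to\dbox{\alpha}P\quad\text{if $\alpha$ changes no free variable of $P$}\\
\ax{dW}\quad&\text{from $Q\to P$ infer }\dbox{F\dom Q}P\\
\ax{dC}\quad&\dbox{F\dom Q_1}Q_2\land\dbox{F\dom Q_1\land Q_2}P\to\dbox{F\dom Q_1}P\\
\ax{dI}\quad&\text{from $Q\to\dot\ell\ge0$ infer }\ell\ge0\to\dbox{F\dom Q}\ell\ge0
\end{align*}
The first four are used, often silently, to weaken and combine postconditions and to carry facts about constants through a modality. Rule \ax{dI} is not displayed in the appendix of \cite{QP26}, but it is a basic rule of the calculus of \cite{PT20}, through which \cite[Theorem~1]{QP26} is proved. That proof also uses reversed ODEs and general \lra{} domains, as Lemma~\ref{lem:inward} does.

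By the contrapositive of \ax{dC}, the formulas $\dbox{F\dom Q_1}Q_2$ and $\ddia{F\dom Q_1}P$ give $\ddia{F\dom Q_1\land Q_2}P$. Axiom \ax{Uniq} then drops $Q_1$. This derives \ax{DR}, from which \ax{Mon} follows by \ax{dW} and duality.
\begin{align*}
\ax{DR}\quad&\dbox{F\dom Q_1}Q_2\land\ddia{F\dom Q_1}P\to\ddia{F\dom Q_2}P\\
\ax{Mon}\quad&\text{from $Q_1\to Q_2$ infer }\ddia{F\dom Q_1}P\to\ddia{F\dom Q_2}P\text{ and }\dbox{F\dom Q_2}P\to\dbox{F\dom Q_1}P
\end{align*}

Liveness also uses the solution axiom for a clock \cite{Pla08} and one instance of the vectorial differential ghost axiom \cite{PT20}. In both, $P$ does not mention $x$.
\begin{align*}
\langle'\rangle\quad&\ddia{t'=1\dom t\le T}P(t)\leftrightarrow\exists\tau{\ge}0\,\bigl(P(t+\tau)\land\forall\sigma\,(0\le\sigma\le\tau\to t+\sigma\le T)\bigr)\\
\ax{DG}\quad&\dbox{t'=1\dom t\le T}P(t)\leftrightarrow\exists x\,\dbox{\flow}P(t)
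\end{align*}

\section{Proofs}\label{app:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:open}]
Write $\alpha$ for $\flow$. Since $\exists x_0\,(x=x_0)$ is provable, we may add the assumption $x=x_0$ for fresh $x_0$. Lemma~\ref{lem:tube}(a) then provides $\dbox{\alpha}E_\delta(x_0,x,t)$ for any $\delta\in\Q^+$.

\medskip\noindent\emph{Safety.} By validity, the compact set $\phi(\eval{C}\times[0,T])$ lies in the open set $\eval{O}$. So does its closed $\delta$-neighborhood for small $\delta$. By Lemma~\ref{lem:tube}(b), the \lra{} formula $E_\delta(x_0,x,t)\to O(x)$ is then valid, and $\dbox{\alpha}O(x)$ follows.

\medskip\noindent\emph{Liveness.} Let $U_\delta$ be the set of $x_0\in\R^n$ such that, for some $s\in[0,T]$, the closed cube of radius $\delta$ around $\phi(x_0,s)$ lies in $\eval{O}$. These sets are open, grow as $\delta$ decreases, and cover $\eval{C}$ by validity. By compactness, $\eval{C}\subseteq U_\delta$ for small $\delta$. Lemma~\ref{lem:tube}(b) then shows that the following \lra{} formula is valid:
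\[C(x_0)\to\exists s\,\bigl(0\le s\le T\land\forall u\,(E_\delta(x_0,u,s)\to O(u))\bigr).\]
Within the derivation, let $s$ be a fresh variable naming such a witness. The formula $\forall u\,(E_\delta(x_0,u,s)\to O(u))$ has only the constants $x_0,s$ free, so it persists along $\alpha$ by \ax{V}. Together with $\dbox{\alpha}E_\delta(x_0,x,t)$ it gives
\[\dbox{\alpha}(t=s\to O(x)).\]
It remains to reach time $s$. From $t=0$ and $0\le s\le T$, axiom $\langle'\rangle$ with $\tau=s$ proves $\ddia{t'=1\dom t\le T}t=s$. Negating both sides of \ax{DG}, with $P\equiv t\ne s$, turns this into $\forall x\,\ddia{\alpha}t=s$. Instantiating $x$ and combining with the box above gives $\ddia{\alpha}O(x)$.
\end{proof}

\end{document}
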